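\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Algebraic and Polar Degrees in Semidefinite Programming\\
--- Low Rank Data and the Polar of the Elliptope ---}
\author{Claude}
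\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the algebraic degree of a semidefinite program whose cost and constraint matrices are general of arbitrarily prescribed ranks, together with all polar degrees of its rank strata. The formulas hold for any number of constraints, in both the symmetric and the Hermitian case. They extend the results of Nie--Ranestad--Sturmfels and von Bothmer--Ranestad from full rank data to programs such as ellipsoid fitting and PhaseLift. We then find the irreducible components of the algebraic boundary of the polar of the elliptope in every dimension, and give a Pfaffian formula for their degrees.
\end{abstract}

\tableofcontents

\section{Introduction}
A \emph{semidefinite program} asks for the maximum of $\pair{A_0}{X}=\tr(A_0X)$ over the positive semidefinite $n\times n$ matrices $X$ satisfying $\pair{A_i}{X}=b_i$ for $i=1,\dots,m$. An optimal solution of rank $r$ lies on the \emph{rank stratum}
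\begin{equation}\label{eq:M}
M_r:=\{X\in\Sym^2\CC^n \mid \rk X=r,\ \pair{A_i}{X}=b_i\ (i=1,\dots,m)\}.
\end{equation}
Our aim is to count the critical points of the cost on $M_r$, and to compute the polar degrees of $M_r$, when each $A_i$ is a general symmetric matrix of a given rank $\rho_i$ and $b$ is general.

Varieties are complex, and ``general'' means outside a proper Zariski closed subset. We always have $m\geq1$ and $1\leq r,\rho_i\leq n$. We write $N:=\binom{r+1}{2}$ and $\rho(S):=\sum_{i\in S}\rho_i$.

\subsection{The algebraic degree for data of low rank}
We begin with what is known when all $\rho_i$ equal $n$. Nie, Ranestad and Sturmfels \cite{NRS} named the number of critical points the \emph{algebraic degree of semidefinite programming}, because it is the degree of the optimal solution as an algebraic function of the data. We denote it by $d_m(n)$, suppressing $r$; it is $\delta(m,n,n-r)$ in their notation. For $0<i<j$ put
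\[
\psi_{0j}=2^{j-1},\qquad \psi_{ij}=\sum_{k=i}^{j-1}\binom{i+j-2}{k}.
\]
For a finite set $\mu$ of positive integers, let $\psi_\mu$ be the Pfaffian of $(\psi_{ij})_{i<j}$, where the indices run over $\mu$ or $\mu\cup\{0\}$, whichever has even cardinality. We regard $\mu$ as a strict partition, with sum $|\mu|$. Von Bothmer and Ranestad \cite{BR} proved that
\begin{equation}\label{eq:BR}
d_m(n)=\sum_{\mu}\psi_\mu\,\psi_{\{1,\dots,n\}\setminus\mu},
\end{equation}
summed over the $r$-subsets $\mu\subset\{1,\dots,n\}$ with $|\mu|=m$. We set $d_m(n)=0$ for every integer $n<r$. A second formula, conjectured in \cite{NRS}, was established by Manivel, Micha{\l}ek, Monin, Seynnaeve and Vodi\v{c}ka \cite{MMMSV}.

Many of the programs used in practice are not covered by these results, since their constraint matrices have rank one. Examples are ellipsoid fitting \cite{SCPW}, PhaseLift \cite{CSV}, and the Max-Cut relaxation \cite{GW}. Special data were explicitly left aside in \cite[Section 3]{NRS}, and Rostalski and Sturmfels \cite{RS} pointed out that their degree can be much smaller than (\ref{eq:BR}).

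Our first result solves this problem for every choice of ranks. The number of critical points on $M_r$ with $A_0X\neq0$ is
\begin{equation}\label{eq:A}
\sum_{S\subset\{0,1,\dots,m\}}(-1)^{|S|}\,d_m\big(n-\rho(S)\big).
\end{equation}
The condition $A_0X\neq0$ is automatic if $\rho_0>n-r$. For a cost of full rank and $m$ constraints of rank one, (\ref{eq:A}) becomes
\begin{equation}\label{eq:rankone}
\sum_{s\geq0}(-1)^s\binom ms d_m(n-s).
\end{equation}
There is no restriction on $m$. In particular $m$ may exceed $n$, as it does in ellipsoid fitting. One earlier special case is $r=1$ with $\rho_0=\rho_1+\dots+\rho_m=n$. There (\ref{eq:A}) gives $2^{m-1}\rho_1\cdots\rho_m$, which is the count of Chu and Watterson \cite{CW} for the multivariate eigenvalue problem, with eigenvectors taken up to sign.

\subsection{Polar degrees and the polar of the elliptope}
Our second result concerns the projective geometry of $M_r$. Let $p_0(M_r)$ be its \emph{class}, the number of tangent hyperplanes in a general pencil. Let $p_k(M_r)$ be the class of a general linear section of codimension $k$. These numbers are the polar degrees of $M_r$ \cite{Piene}, and their sum is its generic Euclidean distance degree \cite{DHOST}. For constraints of full rank one has $p_k(M_r)=d_{m+k}(n)$. For constraints of low rank, the hyperplane at infinity is in special position with respect to $M_r$, and the class no longer agrees with the algebraic degree. With the shift operator $(\tau f)(n)=f(n-1)$, we prove
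\begin{equation}\label{eq:B}
\begin{split}
p_k(M_r)={}&\prod_{i=1}^m(1-\tau^{\rho_i})\,d_{m+k}(n)\\
&+\sum_{\emptyset\neq S\subset\{1,\dots,m\}}(-2)^{|S|-1}\tau^{\rho(S)}
\prod_{i\notin S}(1-\tau^{\rho_i})\,d_{m+k+1-|S|}(n).
\end{split}
\end{equation}

The main application is to the \emph{elliptope} $\calE_n$, the convex body of positive semidefinite $n\times n$ matrices with unit diagonal. Its polar $\calE_n^\circ$ consists of the real symmetric matrices $W$ with zero diagonal such that $\pair WX\leq1$ on $\calE_n$. Thus $\partial\calE_n^\circ$ is a level set of the optimal value of the Max-Cut relaxation. Its Zariski closure is called the \emph{algebraic boundary} of $\calE_n^\circ$. For $n=3$ this is Steiner's quartic surface together with four planes (see \cite{NRS,RS}).

It is known that such boundaries are made of dual varieties of rank strata \cite{SU,RS}. The body $\calE_n^\circ$ was studied as a spectrahedral shadow by Solus, Uhler and Yoshida \cite{SUY}, and the region of costs with a rank one solution by Cifuentes, Harris and Sturmfels \cite{CHS}. On the primal side, Laurent, Mascarin and Telen \cite{LMT} recently studied the algebraic boundaries of coordinate projections of $\calE_n$. To our knowledge, the degree of the algebraic boundary of $\calE_n^\circ$ had not been determined for general $n$.

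For a strict partition $\mu=(\mu_1>\dots>\mu_r>0)$, let
\[
g^\mu=\frac{|\mu|!}{\mu_1!\cdots\mu_r!}\prod_{i<j}\frac{\mu_i-\mu_j}{\mu_i+\mu_j}
\]
be the number of standard shifted tableaux of shape $\mu$. Put $a_r(j):=\sum\psi_\mu g^\mu$, summed over the strict partitions of $j$ with exactly $r$ parts. We show that the algebraic boundary of $\calE_n^\circ$ consists of $2^{n-1}$ hyperplanes and, for each $r\geq2$ with $\binom{r+1}2\leq n$, one irreducible hypersurface of degree
\begin{equation}\label{eq:C}
\Delta_r(n)=\Big(1+\binom n2\Big)a_r(n)-n\sum_{s=1}^{n-1}(-2)^{s-1}\binom n{s+1}a_r(n-s).
\end{equation}

\subsection{Hermitian programs}
Formulas (\ref{eq:A}) and (\ref{eq:B}) remain true for Hermitian matrices, with the Pfaffians in (\ref{eq:BR}) replaced by binomial determinants. In particular (\ref{eq:rankone}) gives the algebraic degree of complex PhaseLift with general measurement vectors and general right hand side.

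\subsection{Outline of the proofs}
As in \cite{BR}, we work on the Grassmannian of the possible column spaces $K$ of $X$. The difficulty with low rank data is that $A_i$ may vanish on $K$, which produces excess solutions of the Lagrange equations. We remove them by letting the term $\lambda_iA_i|_K$ have a nonzero limit while $\lambda_i$ tends to infinity. The resulting space is cut out in a tower of projective bundles, in the manner of Kempf and Laksov \cite{KL}. A differential identity shows that no excess remains. Pushing forward one stage of the tower applies the operator $1-\tau^{\rho_i}$, and this gives (\ref{eq:A}).

For the polar degrees we move the cost in a pencil. The critical points then trace a curve with finitely many points at infinity. At these points the critical value either stays finite or grows like the square root of $X$. The resulting correction is the second sum in (\ref{eq:B}).

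\subsection{Plan of the paper}
Section \ref{sec:pre} collects the facts we need on critical points and Segre classes. We prove (\ref{eq:A}) in Section \ref{sec:A} and (\ref{eq:B}) in Section \ref{sec:B}. Section \ref{sec:C} treats the elliptope, and Section \ref{sec:H} the Hermitian case.

\section{Critical points and Segre classes}\label{sec:pre}
\subsection{Preliminaries}
Let $V=\CC^n$. The symmetric matrices of rank $r$ form a smooth variety, whose conormal space at $X$ consists of the symmetric matrices $S$ with $SX=0$. A general $b$ is a regular value of $X\mapsto(\pair{A_i}X)_{i=1}^m$ on this variety. Hence $M_r$ is smooth, and $X\in M_r$ is critical for $\pair{A_0}{\cdot}$ if and only if
\begin{equation}\label{eq:KKT}
(A_0+\lambda_1A_1+\dots+\lambda_mA_m)X=0
\end{equation}
for some $\lambda\in\CC^m$, which is then unique.

The class of a smooth subvariety $M$ of an affine space is the number of pairs $(X,H)$, where $X\in M$ and $H$ is a member of a general pencil of hyperplanes that is tangent to $M$ at $X$. By biduality \cite[Chapter 1]{GKZ}, it is the sum of the degrees of those dual varieties of components of $M$ which are hypersurfaces. It does not change if the ambient affine space is enlarged.

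\subsection{Two pushforward lemmas}
We follow the conventions of \cite{Fulton}. Thus $\PP(H)$ is the bundle of lines in $H$, and $s(H)=1/c(H)$ is the total Segre class.

\begin{lem}\label{lem:push}
Let $\pi:\PP(H)\to Y$ be a projective bundle over a smooth variety, with tautological line bundle $L$, and let $D=c_1(L)$.
\begin{itemize}
\item[(a)] We have
\[
\pi_*\Big(\frac{D\,\ctop(H/L)}{1+D}\Big)=\frac{\ctop(H)}{c(H)},\qquad
\pi_*\Big(\frac{\ctop(H/L)}{1+D}\Big)=1-\frac{\ctop(H)}{c(H)}.
\]
\item[(b)] For a vector bundle $E$ on $Y$ and $a\geq0$, the class $\pi_*((-D)^a\ctop(E\otimes L^\vee))$ is the component of $c(E)/c(H)$ of degree $a+\rk E-\rk H+1$.
\end{itemize}
\end{lem}
\begin{proof}
By definition $\pi_*((1+D)^{-1})=s(H)$. Since $D\,\ctop(H/L)=\ctop(H)$, the first identity follows. The second follows from the first, because $\pi_*\ctop(H/L)=1$. For (b), expand $\ctop(E\otimes L^\vee)=\sum_jc_j(E)(-D)^{\rk E-j}$ and push forward each term.
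\end{proof}

Let $G=\Gr(r,V)$, with tautological subbundle $K$, and put
\[
E:=\Sym^2V^\vee/\Sym^2K^\perp .
\]
Restriction to $K$ identifies $E$ with the bundle of maps $K\to V^\vee$ whose induced bilinear form on $K$ is symmetric. Therefore
\[
\rk E=\dim G+N,\qquad c(E)=c(K^\vee)^n/c(\Lambda^2K^\vee).
\]
In \cite[Section 4]{BR}, formula (\ref{eq:BR}) is obtained by expanding the integral
\begin{equation}\label{eq:d}
d_m(n)=\int_Gc(E)\,s_{m-N}(\Sym^2K).
\end{equation}

\begin{lem}\label{lem:shift}
Let $z:=c_r(K^\vee)/c(K^\vee)$. For all $j\geq0$,
\[
\int_Gz^j\,c(E)\,s_{m-N}(\Sym^2K)=d_m(n-j).
\]
\end{lem}
\begin{proof}
The class $c_r(K^\vee)^j$ is that of $\Gr(r,n-j)\subset G$, and it is zero if $n-j<r$. On this subvariety, $c(E)/c(K^\vee)^j$ is the total Chern class of the bundle $E$ attached to $\CC^{n-j}$.
\end{proof}

\section{Difference formula for the algebraic degree}\label{sec:A}
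In this section the cost and the constraints are treated alike. We fix a finite index set $I$ with $|I|\geq2$ and ranks $\rho_i$ for $i\in I$. Write
\[
A_i=B_i^TB_i,\qquad B_i\in\Hom(V,\CC^{\rho_i}).
\]
A general $B_i$ gives a general symmetric matrix of rank $\rho_i$. Let $\mathbb B$ be the open set of tuples $B=(B_i)$ for which
\[
B_J:=(B_i)_{i\in J}:V\longrightarrow\CC^{\rho(J)}
\]
has maximal rank for every $J\subset I$.

\subsection{Compactification of the Lagrange equations}
On $G$, the bundle $H_i:=\Hom(K,\CC^{\rho_i})$ has the section $y_i:=B_i|_K$. Let $L_i\subset H_i$ be the tautological line bundle of $\PP(H_i)$. In the fiber product of the $\PP(H_i)$ over $G$, let $\widetilde G$ be the common zero scheme of the images of $y_i$ in $H_i/L_i$. Over $\widetilde G$ we form
\[
T:=\PP\Big(\bigoplus_{i\in I}L_i\Big).
\]
A point of $T$ consists of a subspace $K$, lines $L_i$ containing $y_i$, and a nonzero tuple $F=(F_i)$ with $F_i\in L_i$, taken up to scale. If $u_i$ is a local generator of $L_i$, we write
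\[
y_i=\sigma_iu_i,\qquad F_i=f_iu_i.
\]
The map $B_i^TF_i:K\to V^\vee$ induces on $K$ the symmetric form $f_i\sigma_iu_i^Tu_i$, so it lies in $E$.

\begin{defn}
Let $Z\subset T$ be the zero scheme of the section $\sum_{i\in I}B_i^TF_i$ of $E\otimes\calO_T(1)$. Let $P:=\PP(\Sym^2K|_Z)$. We write $[X]$ for the fiber coordinate of $P$.
\end{defn}

Where $y_i\neq0$ we have $F_i=\lambda_iy_i$ with $\lambda_i=f_i/\sigma_i$. Thus, where all $y_i$ are nonzero, the equation of $Z$ is $(\sum_i\lambda_iA_i)|_K=0$.

\begin{lem}\label{lem:inj}
Let $B\in\mathbb B$. At a point of $Z$, put $J_1=\{i\mid f_i\sigma_i\neq0\}$. Then $B_{J_1}$ and $F$ are both injective on $K$.
\end{lem}
\begin{proof}
Let $J=\{i\mid f_i\neq0\}$. The relation $\sum_{i\in J}B_i^TF_i=0$ shows that $B_J^T$ is not injective. As $B_J$ has maximal rank, it is injective on $V$. For $i\in J\setminus J_1$ the map $B_i$ vanishes on $K$, so $B_{J_1}$ is injective on $K$. For $i\in J_1$, the map $F_i$ is a nonzero multiple of $y_i$, and the claim for $F$ follows.
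\end{proof}

\begin{lem}\label{lem:smooth}
For general $B$, the scheme $\widetilde G$ is smooth of pure dimension $\dim G$. The scheme $Z$ is empty or smooth of pure dimension $|I|-1-N$, and the loci $\{\sigma_i=0\}$, $\{f_i=0\}$ $(i\in I)$ form a divisor with normal crossings on $Z$. In particular $P$ is empty or smooth of pure dimension $|I|-2$.
\end{lem}
\begin{proof}
We let $B$ vary in $\mathbb B$. The restriction $B_i\mapsto y_i$ is surjective for each $K$. Hence the total space of the family $\widetilde G$ is open in a vector bundle over the fiber product of the $\PP(H_i)$, and has dimension $\dim\mathbb B+\dim G$. So the total space of $T$ is smooth, and the $\sigma_i$ and $f_i$ define a divisor with normal crossings on it. By generic smoothness, it is enough to show that our section is transversal to zero on every stratum of this divisor.

At a zero, vary the $B_j$ with $j\in J_1$, taking $L_j=\CC y_j$ and $F_j=\lambda_jy_j$. Keep $K$, the numbers $\lambda_j\neq0$, and all the other data fixed. This variation stays in the stratum. The derivative of the section is the image in $E$ of
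\[
\sum_{j\in J_1}\lambda_j\big(B_j^T\dot B_j+\dot B_j^TB_j\big).
\]
These forms fill out $U\cdot V^\vee$, where $U$ is the row space of $B_{J_1}$. Lemma \ref{lem:inj} gives $U+K^\perp=V^\vee$. Hence $U\cdot V^\vee+\Sym^2K^\perp=\Sym^2V^\vee$, and the derivative is surjective.
\end{proof}

\subsection{Absence of excess solutions}
On $P$ we put
\[
\xi:=c_1(\calO_P(1)),\qquad\eta:=c_1(\calO_T(1)),\qquad D_i:=c_1(L_i).
\]
The expression $q_i:=\tr(u_iXu_i^T)$ defines a section of $\calO_P(1)\otimes L_i^{-2}$. We have
\begin{equation}\label{eq:id}
\pair{A_i}X=\sigma_i^2q_i,\qquad\sum_{i\in I}f_i\sigma_iq_i=0.
\end{equation}
The second identity comes from pairing the equation of $Z$ with $X$.

\begin{lem}\label{lem:key}
For general $B$, there is no point of $P$ at which $f_i\sigma_iq_i=0$ for all $i\in I$.
\end{lem}
\begin{proof}
As $B$ varies in $\mathbb B$, such points form a variety. Divide it into finitely many smooth irreducible locally closed pieces $\Sigma$, so that on each piece the rank $s\geq1$ of $X$ is constant and, for each $i$, one of the following holds identically:
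\begin{center}
(a) $F_i=0$;\qquad(b) $y_i=0$;\qquad(c) $y_i\neq0$ and $\pair{A_i}X=0$.
\end{center}
Locally on $\Sigma$, in the analytic topology, choose representatives of $[F]$ and $[X]$. Write $X=RR^T$, where $R$ is an $n\times s$ matrix of rank $s$ with columns in $K$, and put $\Phi_i:=F_iR$. We claim that
\[
\tr\big(\Phi_i^T\,d(B_iR)\big)=0\quad\text{on }\Sigma.
\]
In case (a) we have $\Phi_i=0$, and in case (b) we have $B_iR=0$. In case (c) we have $\Phi_i=\lambda_iB_iR$, so the form equals $\frac12\lambda_i\,d\pair{A_i}X=0$.

Now sum over $i$. The terms involving $dR$ cancel, since $\sum_iB_i^T\Phi_i=0$. What remains is
\[
\sum_{i\in I}\tr\big(R\,\Phi_i^T\,dB_i\big)=0\quad\text{on }\Sigma.
\]
By Lemma \ref{lem:inj} some $\Phi_i$ is nonzero, and then $R\Phi_i^T\neq0$ because $R$ is injective. Thus the differential of $\Sigma\to\mathbb B$ is nowhere surjective, and $\Sigma$ does not dominate $\mathbb B$.
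\end{proof}

\subsection{Pushforward formula}
\begin{prop}\label{prop:push}
Let $B$ be general. Let $S\subset I$, $a\geq0$ and $p\geq1$ satisfy $a+|S|+p=|I|-1$. Then
\[
\int_P\eta^a\,\xi^{p-1}\prod_{i\in S}D_i=\tau^{\rho(S)}\prod_{i\in I\setminus S}(1-\tau^{\rho_i})\,d_p(n).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:smooth}, the classes of $Z$ and $\widetilde G$ in their ambient spaces are $\ctop(E\otimes\calO_T(1))$ and $\prod_i\ctop(H_i/L_i)$. The pushforward of $\xi^{p-1}$ to $Z$ is $s_{p-N}(\Sym^2K)$. By Lemma \ref{lem:push}(b), the integral equals
\[
\int_{\widetilde G}c(E)\,s_{p-N}(\Sym^2K)\prod_{i\in S}\frac{D_i}{1+D_i}\prod_{i\notin S}\frac1{1+D_i}.
\]
Here we may use the total class, since only one homogeneous component has the right degree. We have $\ctop(H_i)/c(H_i)=z^{\rho_i}$. Applying Lemma \ref{lem:push}(a) to one factor $\PP(H_i)$ at a time, we obtain
\[
\int_Gc(E)\,s_{p-N}(\Sym^2K)\,z^{\rho(S)}\prod_{i\notin S}(1-z^{\rho_i}).
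\]
Lemma \ref{lem:shift} allows us to replace $z$ by $\tau$.
\end{proof}

\subsection{Main theorem for the algebraic degree}
\begin{thm}\label{thm:A}
Let $A_0,\dots,A_m$ be general symmetric matrices of ranks $\rho_0,\dots,\rho_m$, and let $b$ be general. The number of critical points $X$ of $\pair{A_0}{\cdot}$ on $M_r$ with $A_0X\neq0$ is
\[
\prod_{i=0}^m(1-\tau^{\rho_i})\,d_m(n)=\sum_{S\subset\{0,\dots,m\}}(-1)^{|S|}d_m\big(n-\rho(S)\big).
\]
\end{thm}
\begin{proof}
Take $I=\{0,\dots,m\}$, so that $P$ has dimension $m-1$. Suppose that the sections $\pair{A_i}X$ $(1\leq i\leq m)$ of $\calO_P(1)$ have a common zero. There $f_i\sigma_iq_i=0$ for $i\geq1$, hence also for $i=0$ by (\ref{eq:id}). This contradicts Lemma \ref{lem:key}. The sections therefore define a morphism $P\to\PP^{m-1}$. Its fiber over a general point $[b]$ consists of $\int_P\xi^{m-1}$ reduced points.

By Lemma \ref{lem:smooth}, the locus where $\rk X<r$, or $f_0=0$, or some $\sigma_i=0$, has dimension at most $m-2$. So the fiber avoids it. At a point of the fiber, scale $X$ so that $\pair{A_i}X=b_i$, and scale $F$ so that $F_0=y_0$. This gives a solution of (\ref{eq:KKT}) with $X\in M_r$ and $A_0X\neq0$.

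Conversely, take such a solution and let $K$ be the column space of $X$. All $y_i$ are nonzero, since $b_i\neq0$ and $A_0X\neq0$. Thus the solution determines exactly one point of the fiber. Proposition \ref{prop:push} with $a=0$ and $S=\emptyset$ completes the proof.
\end{proof}

\begin{example}
Let $n=5$ and $r=2$, with a cost of full rank. The first row below is from \cite{BR}, and the second is given by (\ref{eq:rankone}).
\[
\begin{array}{c|ccccccc}
m&3&4&5&6&7&8&9\\ \hline
\text{constraints of rank }5&20&90&207&290&260&140&35\\
\text{constraints of rank }1&1&6&27&110&190&140&35
\end{array}
\]
For instance, $190=d_7(5)-7d_7(4)=260-7\cdot10$.
\end{example}

\section{Difference formula for the polar degrees}\label{sec:B}
In this section $I=\{0,\dots,m+1\}$ and $\rho_0=\rho_{m+1}=n$. The matrices $A_0$ and $A_{m+1}$ span a general pencil of costs, and $P$ has dimension $m$. Since $\sigma_0$ and $\sigma_{m+1}$ vanish nowhere, we obtain global sections
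\[
\kappa_0:=f_0/\sigma_0,\qquad\kappa_1:=f_{m+1}/\sigma_{m+1}
\]
of $\calO_T(1)$.

\subsection{Points at infinity}
\begin{defn}
A \emph{point at infinity} is a point $x\in P$ at which $\pair{A_i}X=0$ for $i=1,\dots,m$. For such a point we put $S(x):=\{i\in\{1,\dots,m\}\mid\sigma_i(x)=0\}$.
\end{defn}

\begin{lem}\label{lem:inf}
For general $B$, there are finitely many points at infinity. At each of them $(\kappa_0,\kappa_1)\neq(0,0)$, and $f_iq_i\neq0$ for all $i\in S(x)$.
\end{lem}
\begin{proof}
Lemma \ref{lem:key} excludes $\kappa_0=\kappa_1=0$. By symmetry it suffices to consider the open set $\kappa_0\neq0$, where we normalize $F_0=y_0$. Let $B$ vary in $\mathbb B$. The equation of $Z$ reads
\[
A_0|_K=-\sum_{i\neq0}B_i^TF_i,
\]
and the map $B_0\mapsto A_0|_K\in E$ is a submersion. Hence the total space of this open part of $P$ maps submersively to the smooth variety of all remaining data
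\[
\big(K,\ [X],\ (B_i,L_i,F_i)_{i\neq0}\big),\qquad B_i|_K\in L_i,\quad F_i\in L_i,
\]
on which no further equation is imposed.

Fix $(K,[X])$. The data belonging to different $i$ are then independent. The functions $\sigma_i$ and $f_i$ are independent linear coordinates over $\PP(H_i)$, while $q_i$ is a nonzero quadratic form on $H_i$. Therefore the conditions $\sigma_iq_i=0$ $(1\leq i\leq m)$ define a locus of codimension at least $m$. Imposing in addition $\sigma_i=q_i=0$ or $\sigma_i=f_i=0$ for some $i$ gives codimension at least $m+1$. Since $\dim P=m$, the lemma follows.
\end{proof}

\subsection{The curve of critical points}
Fix a general $B$, and then a general $b$. Let $C\subset P$ be defined by the $m-1$ equations which say that $(\pair{A_i}X)_{i=1}^m$ is a multiple of $b$. On $C$ there is a section $t$ of $\calO_P(1)$ with
\begin{equation}\label{eq:t}
\sigma_i^2q_i=b_it\qquad(i=1,\dots,m).
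\end{equation}
Its zeros are the points at infinity. Their complement $C^\circ\subset C$ is a general fiber of a morphism from a smooth $m$-dimensional variety to $\PP^{m-1}$. It is thus a smooth curve, possibly empty. It follows that $C$ is a reduced complete intersection curve of class $\xi^{m-1}$. By Lemma \ref{lem:smooth}, $C^\circ$ misses the codimension two locus $\kappa_0=\kappa_1=0$, and it has only finitely many points with $\rk X<r$.

For general $(c_0,c_1)\in\CC^2$, consider the section
\[
\Theta:=\kappa_0\big(\pair{A_0}X-c_0t\big)+\kappa_1\big(\pair{A_{m+1}}X-c_1t\big)
\]
of $\calO_T(1)\otimes\calO_P(1)$ on $C$.

\begin{lem}\label{lem:class}
The zeros of $\Theta$ on $C^\circ$ are simple, and their number is $p_0(M_r)$.
\end{lem}
\begin{proof}
The derivative of $\Theta$ with respect to $(c_0,c_1)$ is $-t(\kappa_0,\kappa_1)$, which vanishes nowhere on $C^\circ$. By generic smoothness the zeros are simple, and they avoid the finitely many points with $\rk X<r$. Normalize $t=1$. By (\ref{eq:t}) all $\sigma_i$ are nonzero. A zero of $\Theta$ is therefore the same as a point $X\in M_r$, together with a hyperplane
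\[
\kappa_0(\pair{A_0}{\cdot}-c_0)+\kappa_1(\pair{A_{m+1}}{\cdot}-c_1)=0
\]
through $X$ whose linear part is critical on $M_r$ at $X$. These are the tangent members of a general pencil.
\end{proof}

For a section $h$ on $C$, let $\ord_xh$ be the sum of its orders of vanishing on the branches of $C$ at $x$.

\begin{lem}\label{lem:local}
At a point at infinity $x$, we have
\[
\ord_x\Theta=\begin{cases}\ord_xt&\text{if }S(x)=\emptyset,\\ \frac12\ord_xt&\text{if }S(x)\neq\emptyset.\end{cases}
\]
\end{lem}
\begin{proof}
Put $S=S(x)$. By (\ref{eq:id}) and (\ref{eq:t}), near $x$ we have
\[
-\Theta=\sum_{i\in S}f_i\sigma_iq_i+t\Big(c_0\kappa_0+c_1\kappa_1+\sum_{i\in\{1,\dots,m\}\setminus S}\frac{b_if_i}{\sigma_i}\Big).
\]
The expression in parentheses is regular at $x$. It is a unit for general $(c_0,c_1)$, by Lemma \ref{lem:inf}. This settles the case $S=\emptyset$.

Suppose that $S\neq\emptyset$, and fix a branch of $C$ at $x$. For $i\in S$, both $f_i$ and $q_i$ are units. By (\ref{eq:t}), $t$ has even order on the branch and $\sigma_iq_i=\pm\sqrt{b_iq_i}\,\sqrt t$. The value of $\Theta/\sqrt t$ at $x$ is thus of the form
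\[
\sum_{i\in S}\pm f_i(x)\sqrt{b_i\,q_i(x)}.
\]
The finitely many points at infinity do not depend on $b$. For general $b$ this sum is therefore nonzero for every choice of signs. Hence $\Theta$ has half the order of $t$ on each branch.
\end{proof}

\subsection{Main theorem for the polar degrees}
\begin{thm}\label{thm:B}
Let $A_1,\dots,A_m$ be general symmetric matrices of ranks $\rho_1,\dots,\rho_m$, and let $b$ be general. Then $p_k(M_r)$ is given by (\ref{eq:B}) for every $k\geq0$.
\end{thm}
\begin{proof}
A general linear section of codimension $k$ amounts to $k$ additional constraints of rank $n$. Every term containing $\tau^n$ vanishes when evaluated at $n$. It is thus enough to treat $k=0$.

We have $\sum_x\ord_xt=\int_P\xi^m$, summed over the points at infinity. By Lemma \ref{lem:inf}, the points with $S(x)=\emptyset$ are exactly the common zeros of $q_1,\dots,q_m$. At such a point the equations of $C$, together with $t$, generate the ideal $(q_1,\dots,q_m)$. Hence
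\[
\sum_{S(x)=\emptyset}\ord_xt=\int_P\prod_{i=1}^m(\xi-2D_i).
\]
The divisor of $\Theta$ has degree $\int_P(\eta+\xi)\xi^{m-1}$. Lemmas \ref{lem:class} and \ref{lem:local} now give
\begin{align*}
p_0(M_r)&=\int_P\eta\,\xi^{m-1}+\frac12\int_P\Big(\xi^m-\prod_{i=1}^m(\xi-2D_i)\Big)\\
&=\int_P\eta\,\xi^{m-1}+\sum_{S\neq\emptyset}(-2)^{|S|-1}\int_P\xi^{m-|S|}\prod_{i\in S}D_i.
\end{align*}
We evaluate each integral by Proposition \ref{prop:push}. The two factors $1-\tau^n$ coming from $i=0$ and $i=m+1$ may be dropped, and the result is (\ref{eq:B}).
\end{proof}

\section{Pfaffian formula for the polar of the elliptope}\label{sec:C}
In this section $n\geq2$, and $M_r$ denotes the variety of symmetric matrices of rank $r$ with unit diagonal. It is the stratum (\ref{eq:M}) for $m=n$ general constraints of rank one. Indeed, if $g$ is the matrix with rows $B_i/\sqrt{b_i}$, then $X\mapsto gXg^T$ turns those constraints into $X_{ii}=1$.

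\subsection{Differences of the generic degree}
We use the following formula \cite[Theorem 1.6]{MMMSV}, valid for all $m,n\geq1$:
\begin{equation}\label{eq:NRS}
d_m(n)=\sum_{|\mu|\leq m}(-1)^{m-|\mu|}\binom{m-1}{m-|\mu|}\psi_\mu\,Q_\mu(\underbrace{\tfrac12,\dots,\tfrac12}_{n}).
\end{equation}
Here $\mu$ runs over the strict partitions with $r$ parts, and $Q_\mu$ is Schur's $Q$-function. Both sides vanish for $n=0$.

\begin{lem}\label{lem:diff}
For $j\geq1$ we have
\[
\big((1-\tau)^jd_j\big)(j)=a_r(j),\qquad
\big((1-\tau)^jd_{j+1}\big)(j)=\frac j2\,a_r(j+1)-j\,a_r(j).
\]
\end{lem}
\begin{proof}
The function $Q_\mu$ is a polynomial in the odd power sums. The coefficient of the $|\mu|$-th power of the first power sum is $2^{|\mu|}g^\mu/|\mu|!$ \cite[III.8]{Macdonald}. Hence the value of $Q_\mu$ in (\ref{eq:NRS}) is $g^\mu n^{|\mu|}/|\mu|!$ plus a polynomial in $n$ of degree at most $|\mu|-2$. So, for $n\geq0$, the function $d_m$ is a polynomial which begins with
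\[
d_m(n)=a_r(m)\frac{n^m}{m!}-(m-1)\,a_r(m-1)\frac{n^{m-1}}{(m-1)!}+\cdots.
\]
The differences in the statement involve only the values at $0,\dots,j$. Evaluated at $n=j$, the operator $(1-\tau)^j$ kills the polynomials of degree less than $j$. It sends $n^j$ to $j!$ and $n^{j+1}$ to $\frac j2(j+1)!$. Both identities follow.
\end{proof}

\begin{prop}\label{prop:class}
The class of $M_r$ is the number $\Delta_r(n)$ of (\ref{eq:C}).
\end{prop}
\begin{proof}
In (\ref{eq:B}) the term with $|S|=n$ vanishes. By Theorem \ref{thm:B} and Lemma \ref{lem:diff},
\[
p_0(M_r)=a_r(n)+\sum_{s=1}^{n-1}(-2)^{s-1}\binom ns(n-s)\Big(\frac12a_r(n-s+1)-a_r(n-s)\Big).
\]
The coefficient of $a_r(n)$ is $1+\binom n2$. For $1\leq s\leq n-1$, the coefficient of $a_r(n-s)$ is
\[
-(-2)^{s-1}\Big(\binom n{s+1}(n-s-1)+\binom ns(n-s)\Big)=-n(-2)^{s-1}\binom n{s+1}.\qedhere
\]
\end{proof}

\subsection{The ranks that occur on the boundary}
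Extreme points of $\calE_n$ of rank $r$ exist exactly when $N\leq n$ \cite{GPW}. We need the following stable form of this fact. Its proof is the usual nondegeneracy argument of semidefinite programming (\emph{cf.} \cite{AHO}).

\begin{lem}\label{lem:open}
Suppose that $N\leq n$. For every irreducible component $M$ of $M_r$, there is a nonempty open set of real symmetric matrices $W$ with zero diagonal for which $\pair W{\cdot}$ attains its maximum over $\calE_n$ at a point of $M$.
\end{lem}
\begin{proof}
For $r\geq2$, the variety $M_r$ is irreducible. It is the image under $R\mapsto RR^T$ of an open subset of a product of $n$ irreducible affine quadrics. The variety $M_1$ consists of the $2^{n-1}$ points $vv^T$ with $v\in\{\pm1\}^n$. In either case we can choose a real point $X=RR^T\in M$ such that the rows $v_i$ of $R$ are unit vectors whose squares span $\Sym^2\RR^r$.

Let $S$ be positive semidefinite with kernel equal to the column space of $R$. Write $S=\Lambda-W$, where $\Lambda$ is diagonal and $W$ has zero diagonal. On $M$ we have $\pair W{\cdot}=\tr\Lambda-\pair S{\cdot}$. This function is critical at $X$, with Hessian $-2\tr(\dot R^TS\dot R)$. The Hessian vanishes on a real tangent vector only if $\dot R=RY$ for some $r\times r$ matrix $Y$. Tangency then gives $v_iYv_i^T=0$ for all $i$. So $Y$ is skew-symmetric, and $\dot X=0$. The critical point is thus nondegenerate.

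For $W'$ near $W$, we obtain a real critical point $X'\in M$ near $X$, and a diagonal $\Lambda'$ near $\Lambda$ with $(\Lambda'-W')X'=0$. The matrix $X'$ has $r$ positive eigenvalues and $\Lambda'-W'$ has $n-r$. Since their product is zero, both are positive semidefinite. Consequently $\pair{W'}{X''}\leq\tr\Lambda'=\pair{W'}{X'}$ for all $X''\in\calE_n$.
\end{proof}

\subsection{Main theorem for the elliptope}
\begin{thm}\label{thm:C}
The algebraic boundary of $\calE_n^\circ$ is the union of the $2^{n-1}$ hyperplanes dual to the points of $M_1$ and of the dual varieties $M_r^\vee$ with $r\geq2$ and $\binom{r+1}2\leq n$. Each of the latter is an irreducible hypersurface of degree $\Delta_r(n)$. The total degree is $\sum_{r\geq1}\Delta_r(n)$.
\end{thm}
\begin{proof}
We take duals in the affine space of matrices with unit diagonal, identifying $W$ with the hyperplane $\pair W{\cdot}=1$. Let $W\in\partial\calE_n^\circ$, and let $X\in\calE_n$ be a maximizer, of rank $r$. All real points of $M_r$ near $X$ belong to $\calE_n$. So $X$ is critical on $M_r$, and $W$ lies on the dual of a component of $M_r$.

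If $\binom{r+1}2>n$, then $a_r(j)=0$ for all $j\leq n$. By Proposition \ref{prop:class}, the dual of $M_r$ then has codimension at least two. It meets the topological hypersurface $\partial\calE_n^\circ$ in a nowhere dense subset. Thus $\partial\calE_n^\circ$ is contained in the stated union.

Conversely, let $M$ be a component of $M_r$ with $\binom{r+1}2\leq n$. Rescaling the nonzero matrices of Lemma \ref{lem:open}, we obtain a nonempty open subset of $\partial\calE_n^\circ$ contained in $M^\vee$. So the irreducible variety $M^\vee$ is a hypersurface and a component of the algebraic boundary. By biduality these components are distinct. Their degrees are given by Proposition \ref{prop:class}.
\end{proof}

\begin{example}
We have $a_2(n)=1,6,27,110,430,1652$ for $n=3,\dots,8$, and $a_3(n)=2,28,248$ for $n=6,7,8$. The degrees are as follows.
\[
\begin{array}{c|cccccc}
n&3&4&5&6&7&8\\ \hline
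\Delta_1(n)&4&8&16&32&64&128\\
\Delta_2(n)&4&18&97&410&1816&7588\\
\Delta_3(n)&0&0&0&32&322&2712
\end{array}
\]
The first column recovers the four planes and Steiner's quartic.
\end{example}

\section{Determinantal formula for Hermitian programs}\label{sec:H}
The complexification of the space of Hermitian matrices is the space $V'\otimes V''$ of all $n\times n$ matrices, where $V'=V''=\CC^n$. The positive semidefinite Hermitian matrices of rank $\rho$ are Zariski dense among the complex matrices of rank $\rho$. We therefore take $A_i=(B_i'')^TB_i'$, with independent general maps $B_i':V'\to\CC^{\rho_i}$ and $B_i'':V''\to\CC^{\rho_i}$. We define $M_r\subset V'\otimes V''$ as in (\ref{eq:M}).

\subsection{The generic degree}
Let $G=\Gr(r,V')\times\Gr(r,V'')$, with tautological bundles $K'$ and $K''$, and put
\[
E:=(V'\otimes V'')^\vee/(K'^\perp\otimes K''^\perp),\qquad
d^H_m(n):=\int_Gc(E)\,s_{m-r^2}(K'\otimes K'').
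\]
We set $d_m^H(n)=0$ for $n<r$. These integrals are the analogues of (\ref{eq:d}) for square matrices (see \cite{MMMSV}). To evaluate them, put
\[
\varphi_{\alpha,\beta}:=\det\Big(\binom{i+j}{i}\Big)_{i\in\alpha,\,j\in\beta}
\]
for sets $\alpha,\beta$ of nonnegative integers of equal size. By Cauchy's determinant for the kernel $1/(1-x-y)$, these are the Schur coefficients of the Segre class of a tensor product of two bundles of equal rank. We apply this to $s(K'\otimes K'')$ and to $c(E)=s(K'^\perp\otimes K''^\perp)$. Duality of Schubert classes gives
\[
d^H_m(n)=\sum_{\alpha,\beta}\varphi_{\alpha,\beta}\,\varphi_{\alpha^c,\beta^c}.
\]
The sum runs over the $r$-subsets $\alpha,\beta$ of $\{0,\dots,n-1\}$ whose elements together add up to $m-r$.

\subsection{Main theorem for Hermitian programs}
\begin{thm}\label{thm:H}
Theorems \ref{thm:A} and \ref{thm:B} hold for Hermitian programs, with $d_m^H$ in place of $d_m$. In Theorem \ref{thm:A}, the condition $A_0X\neq0$ is replaced by $(A_0X,XA_0)\neq(0,0)$.
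\end{thm}
\begin{proof}
We replace $\Sym^2K$ by $K'\otimes K''$ and $N$ by $r^2$, and take
\[
H_i=\Hom(K',\CC^{\rho_i})\oplus\Hom(K'',\CC^{\rho_i}),\qquad y_i=(B_i'|_{K'},B_i''|_{K''}).
\]
The bundle $E$ consists of the pairs of maps $K'\to V''^\vee$ and $K''\to V'^\vee$ that agree on $K'\times K''$. The scheme $Z$ is defined by the section
\[
\Big(\sum_i(B_i'')^TF_i',\ \sum_i(B_i')^TF_i''\Big).
\]
The identities (\ref{eq:id}) hold with $q_i=\tr(u_i'X(u_i'')^T)$, which is again a nonzero quadratic form on $H_i$ when $X\neq0$. Four lemmas used the symmetric structure, and we check them in turn.

\emph{Lemma \ref{lem:shift}.} Take $z=c_{2r}(K'^\vee\oplus K''^\vee)/c(K'^\vee\oplus K''^\vee)$. The proof is the same, because $c(E)=c(K'^\vee\oplus K''^\vee)^n/c(K'^\vee\otimes K''^\vee)$.

\emph{Lemma \ref{lem:inj}.} One of $F'$ and $F''$ is nonzero, and either possibility forces $\rho(J)>n$. So both $B_J'$ and $B_J''$ are injective. As before, $B'_{J_1}$ and $F'$ are injective on $K'$, and $B''_{J_1}$ and $F''$ are injective on $K''$.

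\emph{Lemma \ref{lem:smooth}.} Let $U'$ and $U''$ be the row spaces of $B'_{J_1}$ and $B''_{J_1}$. The derivative fills out $U'\otimes V''^\vee+V'^\vee\otimes U''$. This maps onto $E$, since $U'+K'^\perp=V'^\vee$ and $U''+K''^\perp=V''^\vee$.

\emph{Lemma \ref{lem:key}.} Write $X=R'(R'')^T$ with $R'$ and $R''$ injective. Put $\Phi_i'=F_i'R'$ and $\Phi_i''=F_i''R''$. The form
\[
\tr\big((\Phi_i'')^Td(B_i'R')\big)+\tr\big((\Phi_i')^Td(B_i''R'')\big)
\]
vanishes in cases (a) and (b), and equals $\lambda_i\,d\pair{A_i}X=0$ in case (c). In the sum over $i$, the terms with $dR'$ and $dR''$ cancel by the equations of $Z$. A nontrivial linear relation among the $dB_i'$ and $dB_i''$ remains.

The other arguments of Sections \ref{sec:A} and \ref{sec:B} apply without change.
\end{proof}

\begin{example}
Take $r=1$, $m=n=3$, constraints of rank one and a cost of full rank. Theorem \ref{thm:H} gives $d_3^H(3)-3d_3^H(2)=12-3\cdot2=6$. This agrees with the number $\binom42$ of Baillieul and Byrnes \cite{BB} for the complex equilibria of three coupled oscillators.
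\end{example}

\end{document}
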